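\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Holographic Quintessence as a Global Attractor\\ on Dilatonic Brane Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Conditions for quintessence on a dilatonic brane have been obtained from static or separable bulk solutions, perturbations of them, or derivative expansions. We derive them from the full nonlinear bulk equations. We consider a spatially flat brane of supercritical tension carrying ordinary matter, with any number of bulk scalars and plane-symmetric initial data of non-negative mass and arbitrary size. We prove that the brane expands without bound if the data contain a bulk horizon or the superpotential is shallow. When the tension is proportional to the superpotential, an exact monotonicity formula drives the brane onto the holographic renormalization group flow and removes its anisotropy. For a five-dimensional potential $V\propto-e^{2b\phi}$, the brane accelerates for all but a bounded number of e-folds if $b^2<1/3$, for a bounded number if $1/3<b^2<2/3$, and never if $2/3\le b^2<4/3$. The bounds are explicit. For a class of more general runaway tensions we determine the late-time equation of state, and show that steep bulk potentials can also give quintessence.
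\end{abstract}

\section{Introduction}

Quintessence \cite{quint} is a form of energy that dilutes slowly enough to make the universe accelerate. Consider a flat Friedmann--Robertson--Walker (FRW) universe with $n$ spatial dimensions, and define
\begin{equation}
ds^2=-d\tau^2+a^2(\tau)\,d\vec x^{\,2},\qquad H=\frac{\dot a}{a},\qquad N=\ln a,\qquad \eps=-\frac{\dot H}{H^2}.
\end{equation}
If $H^2\propto a^{-\kappa}$, then $\eps=\kappa/2$ and the effective equation of state is $\omega=-1+2\eps/n$. The expansion accelerates when $\eps<1$.

Chen and Lin \cite{CL} asked whether a bulk dilaton can imprint quintessence on a Randall--Sundrum brane \cite{RS}. For $n=3$ and a negative potential $V\propto e^{2b\phi}$ they gave two answers. The two-derivative Hamilton--Jacobi action of \cite{BVV} led them to the window $b^2<4/3$. A brane moving in a static background of Chamblin and Reall \cite{CR} led them to $b^2<1/3$. They left open how the two approaches are related, and whether ordinary matter can end the acceleration.

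Neither calculation describes a general solution. A bulk scalar carries waves, so the equations on the brane do not close \cite{MW}. Langlois and Rodr\'\i guez-Mart\'\i nez \cite{LR} singled out the behaviour of generic solutions, and the existence of attractors, as a main open problem. Exact power-law solutions and their perturbations were studied in \cite{KT}, and Mukohyama and Coley \cite{MC} showed linear stability of a two-brane scaling solution. The closest result we know is that of Lidsey and Seery \cite{LS}. They proved a no-hair theorem for Bianchi branes with $b^2<1/3$, assuming a separable bulk metric, and gave evidence from a gradient expansion that this assumption can be relaxed. Recent work on holographic fluids \cite{FMQ} uses bulk black hole solutions.

In this paper we make no assumption on the dependence of the fields on time and on the extra dimension, and no approximation. The threshold $b^2=1/3$ is already known from the special solutions above. What is new, to our knowledge, is the following.
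\begin{itemize}
\item The solution exists for the whole future of the brane, for large initial data.
\item The known scaling behaviour attracts all these solutions, at an explicit rate. This extends to non-exponential superpotentials, several scalars, brane matter and Bianchi~I anisotropy.
\item The duration of transient phases obeys an explicit bound, and there is a second sharp threshold at $b^2=2/3$.
\item For runaway tensions, the late-time equation of state is fixed by a combination of tension and superpotential, and not by the bulk slope alone.
\end{itemize}
The argument is in the spirit of the no-hair theorems of Wald and of Kitada and Maeda \cite{Wald}. The energy condition that those theorems assume is replaced by a positive mass property, which we derive in the bulk.

Section 2 sets up the initial value problem. In section 3 we derive the FRW equations and the basic identity, and in section 4 we prove global existence. Sections 5 and 6 treat quintessence for proportional and for general tensions. Section 7 contains our conclusions.

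\section{Dilatonic Brane in a Dynamical Bulk}

We take $n\ge2$ and a $\mathbb Z_2$-symmetric bulk, of which ${\cal M}$ is one half. The action is
\begin{equation}
S=2\int_{\cal M}\sqrt{-g}\,\Big(\tfrac12R-\tfrac12|\pa\phi|^2-V\Big)+\int_\Sigma\sqrt{-\gamma}\,(2{\cal K}-U)+S_{\rm matter},
\end{equation}
where ${\cal K}$ is the trace of the extrinsic curvature of the brane $\Sigma$. The scalars take values in a complete Riemannian manifold. The symbols $\nabla$, $|\cdot|$ and the dot product refer to that manifold. All functions are smooth, and we make three assumptions throughout.

\medskip\noindent
{\bf (A1)} The potential derives from a superpotential $W>0$:
\begin{equation}\label{V}
V=\tfrac12|\nabla W|^2-\frac{n+1}{2n}W^2=-\frac{W^2}{2n}(n+1-\eps_b),\qquad b=\nabla\ln W,\quad \eps_b=n|b|^2 .
\end{equation}
Moreover $\eps_*\equiv\sup\eps_b<n+1$, and $\nabla b$ is bounded.

\medskip\noindent
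{\bf (A2)} The tension is supercritical, $U>2W$. With
\begin{equation}\label{h}
h^2=\frac{U^2-4W^2}{4n^2},\qquad c=\nabla\ln h,\qquad s=\tfrac12\nabla\ln\frac{U-2W}{U+2W},
\end{equation}
the vectors $c$ and $s$ are bounded.

\medskip\noindent
{\bf (A3)} Matter couples only to the induced metric. It is a finite, possibly empty, sum of fluids that would not cause acceleration by themselves:
\begin{equation}
\rho=\sum_i\rho_ia^{-\kappa_i},\qquad n(\rho+p)=\sum_i\kappa_i\rho_ia^{-\kappa_i},\qquad \rho_i>0,\quad\kappa_i\ge2 .
\end{equation}
We write $\Gamma=\min(n+1,\kappa_i)\ge2$.

\medskip
For $n=3$ and $W\propto e^{b\phi}$, (A1) is the whole range $b^2<4/3$ of \cite{CL}. The holographic renormalization group flow \cite{BVV} of (\ref{V}) is $d\phi/d\ln r=-nb$, where $r$ is the warp factor.

In double null coordinates the metric is
\begin{equation}\label{metric}
ds^2=-e^{2\sigma}du\,dv+r^2d\vec x^{\,2},\qquad r=e^A,
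\end{equation}
with $\sigma,A,\phi$ arbitrary functions of $(u,v)$. We place the brane at $u=v$ and the bulk at $u>v$. The field equations (see \cite{LR} for $n=3$) consist of the evolution equations
\begin{align}
\pa_u\pa_v r^n&=\tfrac12e^{2\sigma}Vr^n,\label{er}\\
2\sigma_{uv}&=-\phi_u\cdot\phi_v+n(n-1)A_uA_v-\tfrac{n-2}{2n}e^{2\sigma}V,\label{es}\\
D_u\phi_v=D_v\phi_u&=-\tfrac n2(A_u\phi_v+A_v\phi_u)-\tfrac14e^{2\sigma}\nabla V,\label{ep}
\end{align}
where $D$ is the covariant derivative on the target, and the constraints
\begin{equation}\label{con}
\pa_v(e^{-2\sigma}r_v)=-\tfrac1n e^{-2\sigma}r|\phi_v|^2,\qquad
\pa_u(e^{-2\sigma}r_u)=-\tfrac1n e^{-2\sigma}r|\phi_u|^2 .
\end{equation}
On the brane $a=r$, $\pa_\tau=e^{-\sigma}(\pa_v+\pa_u)$, and the outward normal is $\pa_\perp=e^{-\sigma}(\pa_v-\pa_u)$. The junction conditions read
\begin{equation}\label{junc}
\pa_\perp A=K\equiv\frac{U+\rho}{2n},\qquad
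\pa_\perp\sigma=K_\tau\equiv K-\frac{\rho+p}{2},\qquad
\pa_\perp\phi=-\tfrac12\nabla U .
\end{equation}
Writing $f(u)=e^{\sigma(u,u)}=d\tau/du$, we have on the brane
\begin{equation}\label{Auv}
A_v=\tfrac12f(K+H),\qquad A_u=-\tfrac12f(K-H).
\end{equation}

We next define a dimensionless mass $m$ by
\begin{equation}\label{m}
g^{MN}\pa_MA\,\pa_NA=-4e^{-2\sigma}A_uA_v=\frac{W^2}{n^2}(1-m).
\end{equation}
This is the local mass used for brane worlds by Minamitsuji and Sasaki \cite{MS}, with the superpotential subtracted as in the positive energy theorems of Boucher and Townsend \cite{BT}. It vanishes on a domain wall and equals one on a marginally trapped plane.

Denote the left side of (\ref{m}) by $X=-4r^{-n-1}(e^{-2\sigma}r_v)(r^{n-1}r_u)$. Along a ray of constant $u$ on which $A_v\neq0$, equations (\ref{er}) and (\ref{con}) give
\[
\frac{dX}{dA}=-(n+1)X-\frac Xn\Big|\frac{d\phi}{dA}\Big|^2-\frac{2V}{n}.
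\]
Inserting (\ref{V}) and completing the square, we find
\begin{equation}\label{dm}
\frac{dm}{dA}=-(n+1-\eps_b)\,m+\frac{1-m}{n}\Big|\frac{d\phi}{dA}+nb\Big|^2 .
\end{equation}
The same equation holds along rays of constant $v$ with $A_u\ne0$. It is linear in $m$. Its right side is non-negative at $m=0$ and negative at $m=1$. Hence \emph{the condition $0\le m<1$ is preserved along a light ray in the direction of increasing $r$.}

We pose data on the ray $v=0$, parametrized so that $A(u,0)=-u$. The free data are an arbitrary smooth curve $\phi(u,0)$, $u\ge0$, and the initial Hubble rate $H_0$, with $0<H_0<K$. Then (\ref{Auv}) and (\ref{con}) fix $\sigma(u,0)$, and (\ref{dm}) fixes $m(u,0)$, which starts below one. Let $u_*$ be the first point at which $m=1$, with $u_*=\infty$ if there is none.

We call the data \emph{admissible} if $m(u,0)\ge0$ for $u<u_*$. If $u_*<\infty$ this is automatic by (\ref{dm}), and we say that the data \emph{contain a horizon}. Admissibility places no restriction on the curve $\phi(u,0)$. Indeed, one may choose any finite $u_*$, set $m(u_*,0)=1$, integrate (\ref{dm}) up to the brane, and read off $H_0$ from (\ref{F1}) below.

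For $\Phi=(A,\sigma,\phi)$, equations (\ref{er})--(\ref{ep}) and (\ref{junc}) have the form
\begin{equation}\label{sys}
\Phi_{uv}=F_1(\Phi)(\Phi_u,\Phi_v)+F_0(\Phi),\qquad (\Phi_v-\Phi_u)\big|_{u=v}=B(\Phi),
\end{equation}
with $F_1$ bilinear in the derivatives. The standard Picard iteration along characteristics gives a unique smooth solution on a maximal triangle
\[
\Delta_T=\{0\le v\le u<T\},\qquad 0<T\le u_* .
\]

The constraints propagate. If $E_{uu}$ and $E_{vv}$ are the corresponding components of the Einstein equations, the Bianchi identity gives $\pa_v(r^nE_{uu})=\pa_u(r^nE_{vv})=0$. The first vanishes initially. On the brane, (\ref{junc}) shows that $E_{vv}-E_{uu}$ is proportional to $\dot\rho+nH(\rho+p)=0$. So both vanish everywhere.

\section{FRW Cosmology on the Moving Brane}

Evaluating (\ref{m}) on the brane gives the first FRW equation,
\begin{equation}\label{F1}
H^2=K^2-\frac{W^2}{n^2}(1-m)=h^2+\frac{\rho(2U+\rho)}{4n^2}+\frac{W^2}{n^2}\,m .
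\end{equation}
The last term is the dark radiation. It is not determined by quantities on the brane, but we can find its sign.

Suppose that the data are admissible and that $H>0$ up to some time. By (\ref{Auv}), $r_v>0$ on that part of the brane. By (\ref{con}), $e^{-2\sigma}r_v$ can only increase as we follow a ray of constant $u$ back from the brane. So $r_v>0$ on the whole ray, and (\ref{dm}) carries the inequality $0\le m<1$ from $v=0$ to the brane. Equation (\ref{F1}) then gives $H\ge h>0$, so $H$ cannot reach zero. We conclude that throughout $\Delta_T$
\begin{equation}\label{signs}
0\le m<1,\qquad A_v>0,\qquad A_u<0,\qquad\text{and}\qquad y\equiv\frac{H^2}{h^2}\ge1\ \text{ on the brane}.
\end{equation}

For the second FRW equation, add the two constraints (\ref{con}) on the brane and eliminate the second normal derivative of $A$ with (\ref{er}). This gives the Gauss equation
\begin{equation}\label{gauss}
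2\dot H=-(n+1)(H^2-K^2)-K(\rho+p)-\frac1n\Big(|\dot\phi|^2+\tfrac14|\nabla U|^2-2V\Big).
\end{equation}
Since $c\pm s=\nabla\ln(U\mp2W)$, we have
\[
\tfrac14|\nabla U|^2-|\nabla W|^2=n^2h^2(|c|^2-|s|^2).
\]
Let a prime denote $d/dN$. Using (\ref{V}) and (\ref{F1}), equation (\ref{gauss}) becomes
\begin{equation}\label{F2}
2\eps=\frac{{\cal D}+n(|c|^2-|s|^2)}{y}+\frac{|\phi'|^2}{n},\qquad
{\cal D}=\frac1{h^2}\Big[\frac{n+1}{n^2}W^2m+K(\rho+p)\Big].
\end{equation}
By (A3),
\[
K(\rho+p)\ge\Gamma\,\frac{\rho(U+\rho)}{2n^2}\ge\Gamma\,\frac{\rho(2U+\rho)}{4n^2}.
\]
Comparing with (\ref{F1}) and using $m\ge0$, we obtain
\begin{equation}\label{D}
{\cal D}\ge\Gamma(y-1).
\end{equation}

Now define $\psi=\phi'+nc$, which measures the departure of the scalars from the gradient flow of $\ln h$. The definition of $y$ gives
\begin{equation}\label{epsy}
\eps=-\frac{y'}{2y}-c\cdot\phi'=n|c|^2-\frac{y'}{2y}-c\cdot\psi .
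\end{equation}
Eliminating $\eps$ between (\ref{F2}) and (\ref{epsy}), we arrive at the basic identity and its consequence:
\begin{align}
y'&=-{\cal D}+n|c|^2(y-1)-\frac yn|\psi|^2+n|s|^2\notag\\
&\le-(\Gamma-n|c|^2)(y-1)-\frac yn|\psi|^2+n|s|^2 .\label{main}
\end{align}
The unknown function $\phi'$, through which the bulk waves act on the brane, appears only in a square with a favourable sign. This is why we do not need to solve for the waves.

Some condition on the mass is necessary for (\ref{signs}). If $m<0$ is allowed, we can take $H_0=0$ and $|\dot\phi|$ large. Then (\ref{gauss}) gives $\dot H<0$, and nearby data with $H_0>0$ begin to contract.

\section{Global Evolution of the Brane}

Late-time estimates are useful only if no bulk singularity reaches the brane first. We now exclude this, assuming that $u_*<\infty$ or $\eps_*\le1$. Extension arguments in double null coordinates are familiar from spherical collapse \cite{Daf}. Here we also have to handle the boundary and the far end of the initial ray.

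Suppose that $N$ stays bounded as $u\to T$. We shall derive a contradiction. Below, $C$ denotes finite constants that may depend on the solution.

\paragraph{Bounds on the brane.}
By (\ref{main}), (A2) and Gronwall's inequality, $y$ and $\int|\psi|^2dN$ are bounded. So the curve traced by $\phi$ on the brane has finite length and stays in a compact set. It follows that $H$, $1/H$, $W$, $K$, $K_\tau$ and $|\nabla U|$ are bounded on the brane, and that
\begin{equation}\label{fL1}
\int_0^Tf\,du=\int\frac{dN}{H}<\infty .
\end{equation}

\paragraph{The brane sees only a compact part of the data.}
Consider
\[
G=\frac{r^{\eps_*-1}|A_u|}{1-m}=\frac{r^{\eps_*}W^2}{4n^2e^{-2\sigma}r_v}.
\]
Along a ray of constant $u$, the constraint (\ref{con}) gives
\[
\frac{d\ln G}{dA}=\frac1n\Big|\frac{d\phi}{dA}+nb\Big|^2+\eps_*-\eps_b\ge0 .
\]
Thus $G(u,0)\le G(u,u)$. Integrating over $u$ and using (\ref{Auv}), we find
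\begin{equation}\label{see}
\int_0^T\frac{e^{(1-\eps_*)u}}{1-m(u,0)}\,du\le\int\frac{a^{\eps_*-1}W^2}{2n^2H(K+H)}\,dN<\infty .
\end{equation}
If $u_*<\infty$, then $1-m(u,0)\le C(u_*-u)$, so the left side would diverge for $T=u_*$. If $u_*=\infty$ and $\eps_*\le1$, the integrand is at least one, with the same consequence. Hence $T<u_*$. The data are therefore smooth on $[0,T]$, and $e^{-T}\le r\le\sup a$ in $\Delta_T$.

\paragraph{The warp factor.}
Since $V<0$, equation (\ref{er}) shows that $(r^n)_v$ decreases with $u$ and $(r^n)_u$ decreases with $v$. By (\ref{signs}), each is bounded in absolute value by its value where the relevant ray meets the brane. So
\begin{equation}\label{Ab}
|A_u(u,v)|\le Cf(u),\qquad |A_v(u,v)|\le Cf(v).
\end{equation}
Put $Q=e^{2\sigma}W^2$. By (A1), $e^{2\sigma}|V|$ is comparable to $Q$, and $e^{2\sigma}|\nabla V|\le CQ$. Integrating (\ref{er}) over $\Delta_T$ and using (\ref{fL1}) and (\ref{Ab}) gives
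\begin{equation}\label{QL1}
\iint_{\Delta_T}Q\,du\,dv<\infty .
\end{equation}

\paragraph{The scalars.}
Let $\theta=r^{n/2}\phi_v$ and $\zeta=r^{n/2}\phi_u$. Equations (\ref{ep}) and (\ref{Ab}) imply
\[
|D_v\zeta|\le Cf(u)|\theta|+CQ,\qquad |D_u\theta|\le Cf(v)|\zeta|+CQ .
\]
On the brane, (\ref{junc}) gives $|\theta|\le|\zeta|+Cf$. For $t<T$ define
\[
Z(u)=\sup_{0\le v\le u}|\zeta|,\quad \Theta_t(v)=\sup_{v\le u\le t}|\theta|,\quad
I(t)=\int_0^tZ\,du,\quad J(t)=\int_0^t\Theta_t\,dv .
\]
Integrating $\zeta$ from the initial ray and $\theta$ from the brane, we get
\begin{align}
Z(u)&\le C+Cf(u)J(u)+C\int_0^uQ(u,v)\,dv,\label{Z}\\
\Theta_t(v)&\le Z(v)+Cf(v)\,[1+I(t)]+C\int_v^tQ(u,v)\,du .\label{Th}
\end{align}
By (\ref{fL1}) and (\ref{QL1}), the integral of (\ref{Th}) gives $J\le C(1+I)$. The integral of (\ref{Z}) then gives
\[
I(t)\le C+C\int_0^tf\,(1+I)\,du .
\]
Gronwall's inequality bounds $I$, and hence $J$, uniformly in $t<T$. In particular $\phi$ stays in a compact set throughout $\Delta_T$, and $\iint|\phi_u||\phi_v|\,du\,dv<\infty$.

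\paragraph{The conformal factor.}
Every term on the right of (\ref{es}) is now integrable over $\Delta_T$. Therefore $\sup_v|\sigma_u(u,v)|$ is integrable in $u$. On the brane,
\[
\frac{d}{du}\sigma(u,u)=2\sigma_u+fK_\tau ,
\]
which is also integrable. So $\sigma$ is bounded on the brane and, by integrating $\sigma_u$, in all of $\Delta_T$. Thus $f$ and $Q$ are bounded. Equations (\ref{Ab}), (\ref{Z}) and (\ref{Th}) now bound the first derivatives of $A$ and $\phi$ pointwise. Equations (\ref{es}) and (\ref{junc}) do the same for $\sigma$.

\paragraph{Extension.}
We have shown that $\Phi$ stays in a compact set and has bounded first derivatives. Its higher derivatives obey linear transport equations, obtained by differentiating (\ref{sys}), so the solution is smooth up to $u=T$.

Picard iteration next solves (\ref{sys}) on a strip $T\le u\le T+\delta$, $0\le v\le T$. It converges for small $\delta$ because the equation for $\Phi_u$ along the strip is linear in $\Phi_u$, while $\Phi$ and $\Phi_v$ change by $O(\delta)$ across it. The small triangle between this strip and the brane is again the local problem of section 2. The solution thus extends beyond $T$, which contradicts maximality. We have proved the following.

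\begin{result}\label{R1}
Assume (A1)--(A3). Take admissible data of any size, and suppose that they contain a horizon or that $\eps_*\le1$. Then the solution is smooth throughout the past of the brane, $H\ge h$ at all times, and $a\to\infty$. If $|\nabla U|\ge2|\nabla W|$, then $H$ is non-increasing and the brane exists for infinite proper time.
\end{result}

The last statement follows from (\ref{F2}), since $|c|\ge|s|$ in that case.

The condition $\eps_*\le1$ cannot be relaxed for general horizonless data. For $W\propto e^{b\phi}$ and $U\propto W$, the domain wall $m=0$ has conformal radial coordinate proportional to $r^{\eps_b-1}$. When $\eps_b>1$ its singularity is timelike. The brane moves at a constant speed below that of light, so it leaves the domain of dependence of the data in finite time. From now on we consider the solutions of Result~\ref{R1}.

\section{Holographic Quintessence on the Moving Brane}

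We first take $U=2\lambda W$ with a constant $\lambda>1$. For exponential $W$ this is the model of \cite{CR,KT}, but here $W$ is arbitrary. We have $c=b$ and $s=0$. If $\nu\equiv\Gamma-\eps_*>0$, then (\ref{main}) reduces to
\begin{equation}\label{mono}
y'\le-\nu(y-1)-\frac yn|\psi|^2 ,\qquad \psi=\phi'+nb .
\end{equation}
So $y$ is a Lyapunov function for the full bulk--brane system. Multiplying by $a^\nu$ and integrating from the initial value $y_0$ at $a=1$, we obtain
\begin{equation}\label{decay}
0\le\frac{H^2}{h^2}-1\le(y_0-1)\,a^{-\nu},\qquad
\int_0^\infty a^\nu\,|\phi'+nb|^2\,dN\le n(y_0-1).
\end{equation}
The Cauchy--Schwarz inequality gives $\int_N^\infty|\psi|\,dN\le\sqrt{n(y_0-1)/\nu}\;a^{-\nu/2}$. Since $y$ decreases to one, (\ref{epsy}) then yields
\begin{equation}\label{L1}
\int_N^\infty|\eps-\eps_b|\,dN\le\frac{y_0-1}{2}\,a^{-\nu}+\sqrt{\frac{\eps_*(y_0-1)}{\nu}}\;a^{-\nu/2}.
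\end{equation}

We can also bound how long $\eps$ stays away from $\eps_b$. Put $P=-y'/y$. By (\ref{mono}), $P\ge|\psi|^2/n$ and $\int_0^\infty P\,dN=\ln y_0$. Equation (\ref{epsy}) reads
\[
2\eps-\eps_b=P+\eps_b-2b\cdot\psi,\qquad\text{with}\qquad |b\cdot\psi|\le\sqrt{\eps_bP}.
\]
Hence $2\eps-\eps_b$ lies between $(\sqrt P-\sqrt{\eps_b})^2$ and $(\sqrt P+\sqrt{\eps_b})^2$. It follows that
\begin{equation}\label{budget}
\eps\ge\frac{\eps_b}{2},\qquad
\int_0^\infty\Big(\sqrt{2\eps-\eps_b}-\sqrt{\eps_b}\Big)^2dN\le\ln y_0 .
\end{equation}

\begin{result}\label{R2}
Let $U=2\lambda W$ and $\eps_*<\Gamma$. Every solution of Result~\ref{R1} obeys (\ref{decay}), (\ref{L1}) and (\ref{budget}). In this sense the scalars on the brane approach the holographic flow $\phi'=-n\nabla\ln W$, and the equation of state approaches $\omega=-1+2|\nabla\ln W|^2$.
\end{result}

The bulk data and the matter content enter these bounds only through $y_0$ and $\Gamma$.

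Let us now read off the constraint for quintessence. Define, for $0\le x<2$ and $x\neq1$,
\begin{equation}
{\cal N}(x)=\frac{\ln y_0}{\big(\sqrt{2-x}-\sqrt x\big)^2}.
\end{equation}
If $\eps_*<1$, the integrand in (\ref{budget}) is at least $(\sqrt{2-\eps_*}-\sqrt{\eps_*})^2$ wherever $\eps\ge1$. Also (\ref{L1}) gives $aH\ge C^{-1}a^{1-\eps_*}$, so the conformal time $\int dN/(aH)$ is finite.

If $\eps_b$ is a constant between $1$ and $2$, the integrand is at least $(\sqrt{\eps_b}-\sqrt{2-\eps_b})^2$ wherever $\eps\le1$.

If $\eps_b\ge2$, we use (\ref{F2}) and (\ref{D}) directly. They give $2\eps\ge\Gamma(1-1/y)+\eps_b/y\ge2$, even when $\eps_*\ge\Gamma$.

Finally, a constant $\eps_b<\Gamma$ implies by (\ref{L1}) that $Ha^{\eps_b}$ has a positive limit. Altogether we have the following classification.

\begin{result}\label{R3}
Let $U=2\lambda W$, and consider any solution of Result~\ref{R1}.
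\begin{enumerate}
\item[(i)] If $\eps_*<1$, the brane accelerates except during at most ${\cal N}(\eps_*)$ e-folds in total, and it has a future event horizon.
\item[(ii)] If $\eps_b$ is constant and $1<\eps_b<2$, the brane accelerates during at most ${\cal N}(\eps_b)$ e-folds in total.
\item[(iii)] If $\eps_b\ge2$ everywhere, the brane never accelerates.
\end{enumerate}
For constant $\eps_b\in(0,\Gamma)$, the ratio $a/\tau^{1/\eps_b}$ tends to a positive constant.
\end{result}

For $n=3$ and $V\propto-e^{2b\phi}$, the two thresholds are $b^2=1/3$ and $b^2=2/3$. Part (i) also answers a question of \cite{CL}: matter obeying (A3) cannot end the acceleration.

The first threshold is sharp by the power law. To see that the second is sharp, omit the matter and take $\phi_u=nb$ on the initial ray, except in an interval of length $\eta$ next to the brane. There we adjust $\phi_u$ by a bounded amount so that $\dot\phi=(K-H)\phi_u-\frac12\nabla U$ would vanish for $H=h$. As $\eta\to0$ and $u_*\to\infty$, equation (\ref{dm}) gives $m(0,0)\to0$. Then $y_0\to1$, and (\ref{F2}) gives $\eps\to\eps_b/2$ at the initial time. So accelerating solutions exist for every $\eps_b<2$.

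The decay rate of $y$ in (\ref{decay}) is also optimal. The black holes of \cite{CR} have $d\phi/dA=-nb$ and $m\propto r^{-(n+1-\eps_b)}$, and they saturate the bound in the absence of matter.

For $\eps_*<1$ the brane depends on only a short segment of the data. Inserting $H\ge\sqrt{\lambda^2-1}\,W/n$ and $K\ge\lambda W/n$ into (\ref{see}), which holds on every smaller triangle, gives
\begin{equation}
e^{(1-\eps_*)T}\le\frac12\Big(1+\frac{\lambda}{\sqrt{\lambda^2-1}}\Big).
\end{equation}
The part of the initial ray with $r<e^{-T}$, including any singularity there, never influences the brane.

\medskip
The same results cover Bianchi~I branes. Replace $d\vec x^{\,2}$ in (\ref{metric}) by $\hat g_{ij}(u,v)dx^idx^j$ with $\det\hat g=1$. In the Einstein equations $\hat g$ acts as an additional scalar with values in the complete manifold $SL(n)/SO(n)$, with metric $\frac14{\rm tr}(\hat g^{-1}d\hat g)^2$. The potentials do not depend on it. The traceless junction condition is $\pa_\perp\hat g=0$, as in (\ref{junc}). The ratio of the shear to $H$ is the corresponding component of $\psi$. By (\ref{decay}), $\hat g$ converges on the brane to a constant matrix with an error $O(a^{-\nu/2})$, so the brane isotropizes.

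This includes the supercritical Randall--Sundrum model, for which $W$ is constant. When the anisotropic Weyl stress is prescribed by hand, isotropization can fail \cite{ACL}. Here that stress is produced by the bulk equations, and isotropization always occurs.

\medskip
We can now compare the intrinsic and extrinsic approaches for $n=3$. The Einstein frame of the Hamilton--Jacobi action in \cite{CL} has scale factor $\hat a\propto aW^{-1/2}$. On the attractor $\hat a\propto a^{1+3b^2/2}$. Conformal time is the same in both frames, so $1-\hat\eps=(1-3b^2)/(1+3b^2/2)$, that is,
\begin{equation}\label{kap}
\hat\kappa=2\hat\eps=\frac{18b^2}{2+3b^2}.
\end{equation}
The Einstein-frame Lagrangian of \cite{CL} has the form $R-\frac12(\pa\varphi)^2-{\rm const}\cdot e^{-\ell\varphi}$, with $\ell^2=9b^2/(2+3b^2)$. In this normalization its power-law solution has $\hat\kappa=2\ell^2$, in agreement with (\ref{kap}) and with \cite{LS}. The window $b^2<4/3$ came from using $\hat\kappa=\ell^2$, which applies when the curvature term is $R/2$. With this factor corrected, the two-derivative action gives the exact late-time exponent of the nonlinear theory, for every $\lambda>1$.

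\section{Quintessence for a General Tension}

When $U$ is not proportional to $W$, the term $n|s|^2$ in (\ref{main}) acts as a source, and $y$ need not decrease. We can still control $\eps$. Suppose that $n|c|^2\le\bar\eps\le\Gamma$ along the brane, and put
\begin{equation}
L(N)=\ln y_0+n\int_0^N|s|^2\,dN .
\end{equation}
Because $y\ge1$, (\ref{main}) gives $y'/y\le n|s|^2-|\psi|^2/n$. Integrating, we find $\int_0^N|\psi|^2dN\le nL$.

The positive part of $y'/y$ is at most $n|s|^2$, and the integral of $y'/y$ is at least $-\ln y_0$. Hence $\int_0^N|y'/y|\,dN\le2L$. Inserting both bounds in (\ref{epsy}), we obtain
\begin{equation}\label{gen}
\int_0^N\big|\eps-n|c|^2\big|\,dN\le L+\sqrt{\bar\eps NL}\,.
\end{equation}

This determines the late-time behaviour of \emph{runaway} models, which we define by two conditions:
\begin{enumerate}
\item[(a)] $|c|^2-|s|^2$ has a positive lower bound on each set $\{h_1\le h\le h_2\}$ with $0<h_1<h_2<\infty$;
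\item[(b)] uniformly as $h\to0$, $s\to0$ and $n|c|^2\to\eps_\infty$.
\end{enumerate}
By (\ref{F2}) and (\ref{D}),
\begin{equation}\label{low}
2\eps\ge\Gamma\Big(1-\frac1y\Big)+\frac{n(|c|^2-|s|^2)}{y}>0 ,
\end{equation}
so $H$ decreases.

Suppose that its limit $H_\infty$ were positive. Where $y\ge2$, (\ref{low}) gives $\eps\ge\Gamma/4$. Where $y<2$, we have $H_\infty/\sqrt2\le h\le H_0$, and (a) bounds $\eps$ below by a positive constant. Since $N\to\infty$, this forces $H\to0$, a contradiction. So $H\to0$, and $h\le H$ tends to zero as well.

If $\eps_\infty<\Gamma$, we can apply (\ref{gen}) from a sufficiently late time, and (b) gives $L=o(N)$. If $\eps_\infty\ge\Gamma$, we use (\ref{low}) instead. This proves the following.

\begin{result}\label{R4}
In a runaway model, every solution of Result~\ref{R1} exists for infinite proper time on the brane. If $\eps_\infty<\Gamma$, then
\begin{equation}
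\lim_{N\to\infty}\frac1N\int_0^N|\eps-\eps_\infty|\,dN=0 .
\end{equation}
If $\eps_\infty\ge\Gamma$, then $\liminf\eps\ge1$. In particular, for $\eps_\infty<1$ the brane has a future event horizon and the fraction of accelerating e-folds tends to one. For $1<\eps_\infty<\Gamma$ that fraction tends to zero.
\end{result}

The quantity that decides on quintessence is thus the asymptotic slope of $U^2-4W^2$. As an example, take one scalar with
\begin{equation}
W=W_0e^{b\phi},\qquad U=2\lambda W+U_1e^{\alpha\phi},\qquad 0<\alpha<b,\quad\lambda\ge1,\quad U_1>0,
\end{equation}
and $nb^2<n+1$. The slopes $c\pm s$ lie between $\alpha$ and $b$, and both tend to $\alpha$ as $h\to0$. So (a) and (b) hold, with $\eps_\infty=n\alpha^2$.

For $n=3$, $\alpha^2<1/3$ and any data containing a horizon, the brane therefore tends to quintessence with $\omega=-1+2\alpha^2$. This holds for every bulk slope with $\alpha^2<b^2<4/3$. It includes the range $b^2\ge2/3$, where a proportional tension allows no acceleration at all.

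\section{Conclusion}

We have shown that holographic quintessence is the generic outcome of the nonlinear bulk--brane evolution when the relevant slope is small enough, and we have found the sharp thresholds. Two facts are responsible. The bulk mass stays non-negative along the light rays that reach the brane, and the Gauss equation then controls $H^2/h^2$ whatever waves are present. For a proportional tension, the moving brane ends up following the renormalization group flow. This explains why the intrinsic and extrinsic approaches of \cite{CL} agree at late times.

Our results have definite limits. We assumed translation invariance along the brane, so spatial curvature and inhomogeneities are not covered; curved Bianchi types are treated in \cite{LS} for a separable bulk. We proved convergence of $\eps$ in an integrated sense, not pointwise, and we did not determine the late-time geometry deep in the bulk. When $s$ does not tend to zero, we have only the bounds (\ref{gen}) and (\ref{low}).

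Within the symmetric setting, and for a proportional tension with $\eps_*<1$, an exit from eternal acceleration requires giving up one of our hypotheses. Natural candidates are a direct coupling of matter to the dilaton and a tension that becomes subcritical.

\end{document}
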